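# Cyclotomic Structures from a Second-Order Floer Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Rezchikov's theorems on genuine equivariant Floer spectra and the genuine $p$-cyclotomic structure on spectral symplectic cohomology. The setting is a compact symplectically atoroidal manifold with contact boundary, equipped with compatible equivariant trivializations of its polarization class. A trivialization lets us replace Floer's equation by a semilinear Laplace equation for maps into Euclidean space, with the same bounded solutions. The Floer spectrum is the desuspended Conley index of a Fourier truncation of this equation. No flow categories, Kuranishi charts, smoothing theory or framings of moduli spaces are used.

## 1. Introduction

Symmetry survives truncation better than it survives perturbation. An invariant Morse function may have no invariant Morse–Smale perturbation. An equation for periodic functions, however, can be cut down to finitely many Fourier modes without losing its rotational symmetry. This paper shows how to do that for Floer's equation on a manifold with no linear structure.

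Let $M$ be a compact symplectically atoroidal manifold with contact boundary. The iterate $H^{\#k}$ of a Hamiltonian is invariant under the group $C_k$ of loop rotations. Floer data are reviewed in Section 4. Trivializations $\rho$ of the polarization class, and their fixed parts $\Phi_k\rho$, are defined in Section 5. As in [R], the trivialization determines the gradings and signs in Floer homology. We prove the following results, which are Theorems 1–3 of Rezchikov [R].

**Theorem 1.** *Let $(H,J)$ be a $C_k$-invariant Floer datum, for example a $k$-th iterate, and let $\rho$ be a $C_k$-trivialization. There is a finite orthogonal $C_k$-spectrum $CF_\bullet(H,\rho)$, independent of $J$ and of all other choices up to canonical isomorphism in the homotopy category. If $H$ is nondegenerate, then*
$$H_*(CF_\bullet(H,\rho);\mathbb Z)\cong HF_*(H;\mathbb Z).$$

**Theorem 2.** *If $(H,J)$ is $C_m$-invariant and $\rho$ is a $C_{km}$-trivialization, there is a canonical equivalence of $C_m$-spectra*
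$$\Phi^{C_k}CF_\bullet(H^{\#k},\rho)\simeq CF_\bullet(H,\Phi_k\rho).$$

**Theorem 3.** *Fix a prime $p$, an admissible Floer datum $(H,J)$, and a compatible system $(\rho_k,h_k)$ of $C_{p^k}$-trivializations. There is a genuine $p$-cyclotomic spectrum $SH^\bullet(M,\mathbb S)$ whose underlying $C_{p^r}$-spectra are*
$$SH^\bullet(M,\mathbb S)_r=\operatorname*{hocolim}_{k\ge r}F\big(CF_\bullet(H^{\#p^k},\rho_k),\mathbb S\big).$$
*Its structure equivalences $\Phi^{C_p}SH^\bullet(M,\mathbb S)_{r+1}\simeq SH^\bullet(M,\mathbb S)_r$ are induced by Theorem 2, and*
$$H_*(SH^\bullet(M,\mathbb S)_0;\mathbb Z)\cong SH^{-*}(M;\mathbb Z).$$

**Remark 1.** The compatible system is the input used in [R, §10.3]. It consists of the cyclotomically compatible trivializations fixed there, together with the identifications between consecutive ones that are implicit in framing the continuation maps. An unproved lemma in [R, §8.5] asserts that the $\rho_k$ can be chosen one at a time once the polarization classes vanish. That inductive step is false (Remark 2). We therefore keep the system as data, and do not claim that vanishing alone produces one. It exists whenever $TM$ is polarized (Example 1).

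**Earlier approaches.** The proof in [R], the only one we know, follows the flow-category program of Cohen, Jones and Segal [CJS]. It thickens every compactified moduli space of trajectories. It then smooths, frames and embeds the thickenings compatibly with breaking, rotation, iteration and continuation.

We follow instead the method of finite-dimensional approximation [CZ, GIP, BF, Ma], which Kragh [K] carried out for cotangent bundles. Fiedler, Scheel and Vishik [FSV] applied Galerkin truncation and the Conley index to semilinear elliptic systems on cylinders. Our comparison with Floer homology follows the strategy of Lidman and Manolescu [LM]. Our way of representing a trivialization is a variant of the spectral sections of Melrose and Piazza [MP], which Sasahira and Stoffregen [SS] used to construct Seiberg–Witten spectra.

**The second-order equation.** It is classical in regularity theory that the conjugate Cauchy–Riemann operator turns Floer's equation into a semilinear Laplace equation. This normally creates new solutions. The observation of this paper is that a trivialization of the polarization supplies a zeroth-order term for the conjugate operator which excludes them.

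**Outline.** Section 2 gives a model example, and Sections 3 and 4 state the standard results we use. Section 5 constructs the zeroth-order term, Section 6 truncates the equation, and Section 7 proves the theorems. We construct the spectra afresh, and do not compare them with the flow-category spectra of [R].

## 2. The second-order equation: an elementary example

Let $\varphi$ be a function on a closed manifold $X\subset\mathbb R^d$ with normal bundle $\nu$. Write a point near $X$ as $u+n$, with $u\in X$ and $n\in\nu_u$. For $\kappa>0$ consider
$$(\nabla_s-\kappa)(\dot u+\operatorname{grad}\varphi)=0,\qquad(\nabla_s^2-\kappa^2)n=0 .$$
This is a flow on an open subset of $\mathbb R^d\times\mathbb R^d$, and its bounded orbits are the gradient lines of $\varphi$. They fill a copy of $X$ whose unstable normal bundle is $TX\oplus\nu=\mathbb R^d$. The Conley index is therefore $\Sigma^dX_+$, and desuspending by $\mathbb R^d$ recovers $\Sigma^\infty_+X$. We will do the same on the loop space, with $\kappa$ replaced by an operator.

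## 3. Review of the equivariant Conley index

Let a finite group $G$ act orthogonally on a Euclidean space, preserving a smooth vector field on an open subset. A compact $G$-invariant set is *isolating* if the union $S$ of the complete orbits contained in it lies in its interior. We use the following facts. See [S85] for the general theory and [F87, G] for the equivariant version.

**(C1)** The Conley index $I(S)$ is a pointed $G$-space of finite $G$-CW type, defined up to canonical $G$-homotopy equivalence. A path of vector fields with a common isolating set induces an equivalence of indices. These equivalences respect concatenation and homotopy of paths.

**(C2)** A decomposition of $S$ into a repeller $S_-$, an attractor $S_+$ and connecting orbits gives a map $I(S_-)\to\Sigma I(S_+)$, natural under (C1).

**(C3)** Suppose the vector field is $(v(x,y),Ty)$, where $T$ is linear and hyperbolic with unstable space $W$. Then $I(S)$ is $S^W$ smashed with the index for $v(x,0)$. The equivalence comes from deforming $v(x,ry)$ to $r=0$ and taking product index pairs. It is transitive and compatible with (C1) and (C2).

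**(C4)** For a normal subgroup $C$, the fixed set $I(S)^C$ is the index of the flow on the fixed subspace. The maps above restrict to the corresponding maps for that flow, since they are built from the flow and invariant index pairs.

**(C5)** Suppose $S$ consists of finitely many hyperbolic rest points and orbits joining them. Suppose every such orbit lowers the unstable dimension, and those lowering it by one are transverse. Filtering by this dimension gives a cellular chain complex for $I(S)$. It is generated by the rest points, and its differential counts connecting orbits with their Morse signs. The map (C2) counts the orbits from $S_-$ to $S_+$ [Mc, F89, S90].

## 4. Review of Hamiltonian Floer homology

A *Floer datum* consists of a Hamiltonian $H_t$ and a tame almost complex structure $J_t$, for $t\in S^1=\mathbb R/\mathbb Z$. On a collar of $\partial M$ we require $J$ to be of contact type and $H$ to be linear of positive slope, with no integer multiple of the slope a Reeb period. The iterates are $H^{\#k}_t=kH_{kt}$ and $J^{\#k}_t=J_{kt}$. The datum is *admissible* if all iterates are nondegenerate. Put
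$$\mathcal F(u)=\partial_su+J_t(\partial_tu-X_{H_t}).$$
A *trajectory* is a solution of $\mathcal F(u)=0$ on $\mathbb R\times S^1$ whose loops $u(s)$ stay in a compact set of $L^2_1$ loops in the interior of $M$. Periodic orbits count as constant trajectories.

A *continuation datum* is a family $(H_\sigma,J_\sigma)$ of nonincreasing slope, together with a rate $a>0$. The family equals $(H_\pm,J_\pm)$ near and beyond $\sigma=\pm1$. Its trajectories are the solutions of the autonomous system
$$\dot\sigma=a(1-\sigma^2),\qquad \mathcal F_\sigma(u)=0,\qquad|\sigma|\le1,$$
subject to the same compactness condition. Its $k$-th iterate has rate $ka$.

The following facts are standard [Ab, AD, FHS].

**(F1)** Trajectories are smooth and form a compact set in $C^\infty_{loc}$, also for compact families of data. Indeed, atoroidality makes the action single-valued, so trajectories are exactly the finite-energy solutions, and their energy is uniformly bounded. The maximum principle keeps them out of the collar, and there are no holomorphic spheres.

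**(F2)** Nondegenerate data become *regular*, meaning that all linearizations are surjective, after a small nonequivariant perturbation. For a Floer datum it suffices to perturb $J$. For regular data, a nonconstant trajectory converges to orbits at both ends, has positive Fredholm index, and does not meet an orbit at a finite time. There are finitely many of index one up to translation.

The index-one trajectories define the Floer differential. For a continuation datum the index includes the variable $\sigma$, and the index-one trajectories from $\sigma=-1$ to $\sigma=1$ define the continuation map $HF_*(H_-)\to HF_*(H_+)$. Finally, $SH^*(M)=\operatorname{colim}_kHF^*(H^{\#p^k})$.

## 5. Index theory

### 5.1 Trivializations of the polarization

Fix a compatible almost complex structure $i$ on $M$ and a Hermitian embedding $TM\subset M\times\mathbb C^q$. Let $\Pi$ be the orthogonal projection onto $TM$, and let $\nabla=\Pi d$. The polarization class is the class of the self-adjoint family $A_\gamma=i\nabla_t$ on $L^2(\gamma^*TM)$, over the space $LM$ of smooth loops. All operators below are real-linear, and $G\subset S^1$ is finite.

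**Definition 1.** A *$G$-trivialization* is an equivariant family of self-adjoint operators $A_{\gamma,r}$, for $\gamma\in LM$ and $r\in[0,1]$, with $A_{\gamma,0}=A_\gamma$ and $A_{\gamma,1}$ invertible. The operators have domain $L^2_1$ and vary continuously as maps $L^2_1\to L^2$.

For $C_k\subset G$, the $G/C_k$-trivialization $\Phi_k\rho$ is obtained by restricting $\rho$ to $C_k$-invariant sections over $k$-fold covers and dividing by $k$.

A *compatible system* consists of $C_{p^k}$-trivializations $\rho_k$ and paths $h_k$ of $C_{p^k}$-trivializations from $\rho_{k+1}$ to $\rho_k$, such that $\Phi_p\rho_{k+1}=\rho_k$ and $\Phi_ph_{k+1}=h_k$.

In [R] a trivialization is a homotopy from the Hessians of the action to a constant invertible operator. After the canonical unitary identification of $(TM,J_t)$ with $(TM,i)$, the Hessian differs from $A_\gamma$ by a zeroth-order term. Prefixing the straight line between them gives a trivialization in our sense, compatibly with iteration.

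**Example 1.** If $TM$ is the complexification of a real bundle, choose $\Pi$ to commute with complex conjugation $\tau$. Then $(A_\gamma+c\tau)^2=A_\gamma^2+c^2$. So $A_\gamma+r\tau$ is an $S^1$-equivariant trivialization, which proves Theorem 4 of [R]. The families $A_\gamma+rp^{k+\theta}\tau$, for $0\le\theta\le1$, form a compatible system.

**Remark 2.** A trivialization need not be the fixed part of a $C_2$-trivialization, even if $TM$ is polarized. Let $M$ be the cotangent disc bundle of the mapping torus of $-1:T^4\to T^4$. The loops $t\mapsto[y,2t]$ form a copy of $T^4$ on which $C_2$ acts by $-1$. Its sixteen fixed points double cover loops in sixteen different components of $LM$.

Over this torus, two $C_2$-trivializations differ by a virtual $C_2$-bundle, of rank $e$ say. The gradings defined by their fixed parts differ at $y$ by the rank $e_y$ of the invariant part of the fibre. The Lefschetz formula for the Dolbeault operator twisted by this bundle gives $\sum_y(2e_y-e)/4\in\mathbb Z$, so $\sum_ye_y$ is even. Hence shifting the grading of a fixed part by one, on just one of these components, gives a trivialization that is not a fixed part.

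### 5.2 Mass terms

Write $b(x)=x(1+x^2)^{-1/2}$. The map $A\mapsto b(A)$ is norm continuous on families as in Definition 1. Also, $b(A+T)-b(A)$ is compact when $T$ is bounded and symmetric, since $A$ has compact resolvent [L, Propositions 2.2 and 3.4]. Let $\mathsf S=\operatorname{sign}(i\partial_t)$ on $L^2(S^1,\mathbb C^q)$, with $\mathsf S=1$ on constants.

**Definition 2.** Let $K\subset LM$ be compact and $G$-invariant. A *mass term* for $\rho$ over $K$ consists of two equivariant families.

1. A norm continuous family of self-adjoint involutions $E_{\gamma,r}$, for $\gamma\in K$, such that $E_{\gamma,r}-b(A_{\gamma,r})$ is compact and $E_{\gamma,1}=\operatorname{sign}A_{\gamma,1}$.
2. A family $\Gamma_\gamma=\Pi_\gamma(\mathsf S+R_\gamma)\Pi_\gamma$ with $\|\Gamma_\gamma-E_{\gamma,0}\|<1/2$ on $K$. Here $R$ is a smooth map from all $L^2_1$ loops to the symmetric operators on trigonometric polynomials of some bounded degree.

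Only $\Gamma$ will enter the equation. It depends smoothly on $\gamma\in L^2_1$, both as an operator on $L^2$ and as an operator on $L^2_1$. Restriction to invariant sections turns a mass term for $\rho$ into a mass term for $\Phi_k\rho$.

**Lemma 1.** *Mass terms exist. Given a family of trivializations over a disc $D$, every family of mass terms over $\partial D$ extends over $D$.*

*Proof.* Subdivide $[0,1]$ so finely that $b_r=b(A_{\gamma,r})$ varies by less than $1$ on each piece, uniformly on $K$. Starting from $r=1$, extend $E$ across a piece from its endpoint $r'$ by
$$E_r=\operatorname{sign}(E_{r'}+b_r-b_{r'}).$$
The argument is invertible. Modulo compact operators it equals $b_r$, which is an involution modulo compact operators. So $E_r-b_r$ is compact. This construction allows compact parameters. It also gives the relative statement, because
$$(D\times[0,1],\,D\times1\cup\partial D\times[0,1])\cong(D\times[0,1],\,D\times1).$$

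The operator $i\partial_t$ differs by a bounded operator from its block diagonal part with respect to $\Pi_\gamma$. Hence $E_{\gamma,0}-\Pi_\gamma\mathsf S\Pi_\gamma$ is a continuous family of compact operators on $K$. It is uniformly approximated by its compressions to trigonometric polynomials. A smooth partition of unity and averaging over $G$ now give $R$. The condition on $R$ is open and convex, so choices over $\partial D$ extend. ∎

From now on write $B=A+\kappa\Gamma$, and let $\|\cdot\|$ denote the norm of $L^2(S^1)$.

**Lemma 2.** *Fix a compact set of pairs $(\gamma,\zeta)$ with $\gamma\in K$ and $\zeta\in L^2_1(\gamma^*TM)$. It has a neighbourhood in $L^2_2\times L^2_1$ such that the following holds for all large $\kappa$ and every path $u$ with $(u,\partial_su)$ in that neighbourhood.*

*(a) The equation $(\nabla_s-B)\xi=0$ has no nonzero solution in $C_b(\mathbb R,L^2_1)$.*

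*(b) If $u$ is smooth with bounded derivatives, then $\nabla_s\pm B:L^2_1\to L^2$ are invertible on the cylinder.*

*Proof.* Since $A\xi=i\partial_t\xi-i(\partial_t\Pi)\xi$, we have
$$\langle\Gamma\xi,A\xi\rangle=\langle\mathsf S\xi,i\partial_t\xi\rangle-\langle\mathsf S\xi,i(\partial_t\Pi)\xi\rangle+\langle A\Pi R\xi,\xi\rangle\ge-C\|\xi\|^2 .$$
On a small neighbourhood, $\|\Gamma\xi\|\ge\|\xi\|/2$, and $\Gamma$ and $d\Gamma(\zeta)$ are uniformly bounded. So for large $\kappa$,
$$2\langle\Gamma\xi,B\xi\rangle-|\langle d\Gamma(\zeta)\xi,\xi\rangle|\ge\|\xi\|^2.\tag{1}$$
Put $e(s)=\langle\Gamma\xi,\xi\rangle$ and $\eta=(\nabla_s\mp B)\xi$. Then (1) gives
$$\pm\dot e\ge\|\xi\|^2-C\|\xi\|\|\eta\|.\tag{2}$$

In case (a) we get $\dot e\ge\|\xi\|^2\ge|e|/C$. A bounded function on $\mathbb R$ satisfying this inequality vanishes, and then $\xi=0$.

For (b), integrating (2) bounds $\xi$ by $\eta$ in $L^2$ of the cylinder. The elliptic estimate then bounds $\xi$ in $L^2_1$. Thus both operators are injective with closed range. They are adjoint up to sign, so both are onto. ∎

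### 5.3 Gradings and signs

Put $\Theta=\frac12(1-iJ_t)$. Then $\Theta J_t=i\Theta$, and $\Theta$ is invertible because $i$ and $J_t$ are both tame. Conjugating the linearization of $\mathcal F$ at a trajectory by $\Theta$ gives an operator $D_u=\nabla_s+A+(\text{order zero})$.

We use the linear theory of operators $\partial_s+L+C(s)$, where $L$ is self-adjoint with compact resolvent and $C(s)$ is bounded and converges at both ends. If the limits are hyperbolic, the operator is Fredholm, and linear gluing adds indices and multiplies determinant lines (see [FH] and [KM, §§14, 20]). This class includes Laplace-type operators written as first-order systems.

For nondegenerate data, the convention of [R, §6.1] is the following. At an orbit $x$, join the asymptotic operator linearly to $A_x$ and continue along $A_{x,r}$. The resulting operator has index $\mu(x)$ and determinant line $o_x$. Along a trajectory $u$ from $x$ to $y$, the same homotopy ends at $\nabla_s+A_{u(s),1}$, whose determinant line is oriented by shrinking the path $u$ to a point. Gluing then gives
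$$\det D_u\otimes o_y\cong o_x,\tag{3}$$
which assigns signs to the trajectories of index one.

A convenient variant uses a *reference*. This is an invertible operator $D^0_u$ with the same principal part as $D_u$, for each constant or index-one trajectory, such that $D_u^0$ has limits $D^0_x$ and $D^0_y$. Define $\mu(x)$ and $o_x$ using the straight line from $D_x$ to $D^0_x$. Gluing again gives (3). The resulting graded complex is unchanged up to isomorphism by two operations.

1. Deform $D$ and $D^0$, keeping each $D_u$ surjective and keeping $D_x$ and $D^0$ invertible.
2. Add the same invertible summand to $D$ and $D^0$, or compose both on the left with $\nabla_s-B$.

For the last operation, stabilize $D$ by compactly supported sections $e_j$ and stabilize the composite by $(\nabla_s-B)e_j$. The kernels used to define gluing are then identical.

**Lemma 3.** *For large $\kappa$, the reference $\nabla_s+B$ gives the gradings and signs of $\rho$.*

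*Proof.* Let $A$ be one of the $A_{\gamma,r}$, and put $\langle A\rangle=(1+A^2)^{1/2}$. Suppose $T$ is bounded, symmetric and invertible, with $T-b(A)$ compact. Then
$$(\langle A\rangle+\kappa)^{-1}(A+\kappa T)-T=\langle A\rangle(\langle A\rangle+\kappa)^{-1}(b(A)-T).$$
The norm of the right side decreases to zero as $\kappa\to\infty$, uniformly in compact families by Dini's theorem. So $A+\kappa T$ is invertible for large $\kappa$.

The square $A_{\gamma,r}+\lambda E_{\gamma,r}$, for $(r,\lambda)\in[0,1]\times[0,\kappa]$, is therefore invertible on the sides $r=1$ and $\lambda=\kappa$. It deforms $\rho|_K$ to the straight line from $A_\gamma$ to $A_\gamma+\kappa E_{\gamma,0}$. The same estimate lets us move $E_{\gamma,0}$ linearly to $\Gamma_\gamma$.

Finally, shrink $u$ using reparametrizations of speed at most one. Inequality (1) persists, so $\nabla_s+B$ stays invertible. The orientation obtained by shrinking is thus the canonical orientation of an invertible operator. ∎

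Everything in this section applies to a continuation datum with a path of trivializations. Treat $\sigma$ as a further coordinate of $\gamma$, and take all choices to be independent of $\sigma$ near $\pm1$.

## 6. A global finite-dimensional approximation

Fix a $G$-invariant Floer datum and a $G$-trivialization. We choose the following *auxiliary data*:

- a mass term over a compact set $K$ containing all loops of all trajectories;
- a constant $\kappa$ large enough for Lemmas 2 and 3;
- an embedding $M\subset\mathbb R^d$, with normal bundle $\nu$.

### 6.1 The equation

Write a map $w$ into a tubular neighbourhood of the interior of $M$ as $w=u+n$, with $n\in\nu_u$. Consider the system
$$(\nabla_s-B)\,\Theta\mathcal F(u)=0,\qquad(\nabla_s^2+\nabla_t^2-\kappa^2)\,n=0.\tag{4}$$
With $\Delta=\partial_s^2+\partial_t^2$, the second-order part of the first equation is
$$(\partial_s-i\partial_t)\Theta(\partial_s+J\partial_t)=\Theta(\partial_s-J\partial_t)(\partial_s+J\partial_t)=\Theta\Delta .$$
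The normal connection gives isomorphisms $\Psi_w:\mathbb R^d\to T_uM\oplus\nu_u$ with $(du,\nabla n)=\Psi_w\,dw$. Set $\Xi=(\Theta\oplus1)\Psi_w$. The second-order part of (4) is $\Xi\Delta w$, so multiplying by $\Xi^{-1}$ turns (4) into
$$(\Delta-\kappa^2)w=f(w,\partial_sw).\tag{5}$$
Here $f(w,v)$ is built from smooth pointwise functions of $(t,w,\partial_tw,v)$ and the operator $\Gamma_u$. Since $L^2_1(S^1)$ is a Banach algebra, $f$ is a smooth equivariant map into $L^2_1$, defined on an open subset of
$$\mathcal E=L^2_2(S^1,\mathbb R^d)\times L^2_1(S^1,\mathbb R^d).$$

Let $S\subset\mathcal E$ be the set of values $(u,\partial_su)|_{s=0}$ of trajectories. It is compact by (F1). Choose a closed $\epsilon$-neighbourhood $\mathcal N$ of $S$ on which $f$ and $df$ are bounded, Lemma 2 applies, and $u$ stays away from $\partial M$. Put
$$\mathcal X=C_b(\mathbb R,L^2_2)\cap C^1_b(\mathbb R,L^2_1).$$
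We say that $w\in\mathcal X$ *lies in* $\mathcal N$ if $(w,\partial_sw)(s)\in\mathcal N$ for all $s$.

**Proposition 1.** *The solutions of (5) lying in $\mathcal N$ are exactly the Floer trajectories.*

*Proof.* Trajectories solve (4). Conversely, the second equation of (4) gives $\partial_s^2\|n\|^2\ge2\kappa^2\|n\|^2$, so the bounded function $\|n\|^2$ vanishes. The section $\Theta\mathcal F(u)$ lies in $C_b(\mathbb R,L^2_1)$, so it vanishes by Lemma 2(a). The loops $u(s)$ are bounded in $L^2_2$, hence precompact in $L^2_1$. ∎

### 6.2 Truncation

Let $V_N$ be the $G$-representation of $\mathbb R^d$-valued trigonometric polynomials of degree at most $N$, with projection $P_N$. A *cutoff of order $N$* is a finite convex combination $Q$ of projections $P_{N'}$ with $N'\ge N$. The truncated equation is
$$(\Delta-\kappa^2)w=Qf(w,\partial_sw).\tag{6}$$
Put $\Lambda=(\kappa^2-\partial_t^2)^{1/2}$, and let $\mathcal G$ be convolution in $s$ with $-\frac12\Lambda^{-1}e^{-|s|\Lambda}$. Solving mode by mode shows that, for $w$ lying in $\mathcal N$, equation (6) is equivalent to $w=\mathcal GQf(w,\partial_sw)$. In particular such solutions have finitely many Fourier modes.

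The kernels of $\Lambda\mathcal G$ and $\partial_s\mathcal G$ are $\pm\frac12e^{-|s|\Lambda}$. Therefore $\mathcal G:C_b(\mathbb R,L^2_1)\to\mathcal X$ is bounded, and
$$\|\mathcal G(1-P_N)\|\le C/N.\tag{7}$$

**Lemma 4.** *Let $w_j$ be solutions of (6) lying in $\mathcal N$, for cutoffs whose orders tend to infinity. A subsequence of $(w_j,\partial_sw_j)$ converges in $\mathcal E$, uniformly on compact intervals, to a Floer trajectory. This remains true if the Floer and auxiliary data vary with $j$ and converge to the given ones.*

*Proof.* By (7), $(1-P_N)w_j=O(1/N)$ in $\mathcal X$, uniformly in $j$. By (6), each finite-dimensional part $P_Nw_j$ is bounded in $C^2$. Arzelà–Ascoli and a diagonal argument give a convergent subsequence. Its limit lies in $\mathcal N$ and solves (5), so Proposition 1 applies. ∎

If $Q$ has image in $V_N$, then (6) defines a smooth equivariant vector field on an open subset of $V_N\times V_N$. By Lemma 4, when the order of $Q$ is large, all its complete orbits in $\mathcal N$ stay within $\epsilon/2$ of $S$. Thus $\mathcal N\cap(V_N\times V_N)$ is isolating. Let $I_N$ be the Conley index for $Q=P_N$.

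**Definition 3.** For large $N$, set $CF_\bullet(H,\rho)=F_{V_N}I_N$, the free orthogonal $G$-spectrum representing $\Sigma^{-V_N}I_N$.

## 7. Floer homotopy and its properties

### 7.1 Basic results

**Proposition 2.** *The spectrum $CF_\bullet(H,\rho)$ is independent of $N$, $\epsilon$, the auxiliary data and $J$, up to canonical isomorphism in the homotopy category. A $G$-invariant continuation datum and a path of $G$-trivializations determine a homotopy class*
$$CF_\bullet(H_-,\rho_-)\to CF_\bullet(H_+,\rho_+),$$
*which is natural under deformations of the datum. All of this is compatible with restriction to subgroups.*

*Proof.* By Lemma 4, two values of $\epsilon$ isolate the same set when $N$ is large.

For $N'>N$, move $Q$ linearly from $P_{N'}$ to $P_N$ on $V_{N'}\times V_{N'}$. At the end, the component in $W=V_{N'}\ominus V_N$ obeys $\ddot w=\Lambda^2w$. Its unstable space is $\{(w,\Lambda w)\}\cong W$. By (C1) and (C3),
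$$I_{N'}\simeq S^W\wedge I_N .$$
These equivalences are transitive, as one sees from the triangle of cutoffs spanned by three projections. Enlarging $\mathbb R^d$ similarly adds a decoupled equation $\ddot w=\Lambda^2w$, whose unstable space is the new summand of $V_N$.

By the last sentence of Lemma 4, a compact family of data is covered by finitely many neighbourhoods, each with a common isolating set for all large $N$. On overlaps these isolate the same sets. So (C1) applies to paths and discs of data.

Any two choices of data are joined by a path, and any two such paths are homotopic. For mass terms this is Lemma 1, after restricting to a common $K$. For embeddings it holds after enlarging $d$. The invariant $J$ form a contractible space, and $\kappa$ may always be increased. This proves the first assertion.

For a continuation datum, adjoin the equation $\dot\sigma=a(1-\sigma^2)$ to (5) and (6). The arguments of Section 6 are unchanged. The truncated invariant set has a repeller at $\sigma=-1$ and an attractor at $\sigma=1$. The flow is a product near both, so their indices are $\Sigma I_N(H_-)$ and $I_N(H_+)$. Now (C2) gives a map $\Sigma I_N(H_-)\to\Sigma I_N(H_+)$, which we desuspend by $\mathbb R\oplus V_N$. The naturality in (C2) and (C3) makes it independent of choices and natural under deformation.

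Auxiliary data for $G$ are also auxiliary data for any subgroup, which gives the last assertion. ∎

**Proposition 3.** *The equivalence of Theorem 2 holds. Under it, the geometric fixed points of the map of a $k$-fold iterated continuation datum, with path $h$, are the map of the original datum with path $\Phi_kh$.*

*Proof.* Choose auxiliary data for $H^{\#k}$. Every $C_k$-invariant map has the form $\tilde w(s,t)=w(ks,kt)$, and
$$\mathcal F_{H^{\#k}}(\tilde u)(s,t)=k\,\mathcal F_H(u)(ks,kt).$$
On invariant sections, $\nabla_s-A-\kappa\Gamma$ becomes $k\big(\nabla_s-A-(\kappa/k)\Gamma'\big)$, where $\Gamma'$ is the restricted mass term. The normal equation rescales in the same way. So $\tilde w$ solves (4) for $(H^{\#k},\Gamma,\kappa)$ exactly when $w$ solves it for $(H,\Gamma',\kappa/k)$. We take $\kappa$ large enough for both.

Also $V_{kN}^{C_k}\cong V_N$, and $P_{kN}$ restricts to $P_N$. Hence the truncated flow on the fixed subspace is the truncated flow for $H$, with time rescaled. By (C4) and the identity $\Phi^CF_VI\cong F_{V^C}I^C$ [MM, V.4],
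$$\Phi^{C_k}F_{V_{kN}}I_{kN}(H^{\#k})\simeq F_{V_N}I_N(H).$$
Every deformation and suspension in Proposition 2 restricts to the corresponding one for $H$, so this equivalence is canonical. The same substitution changes the rate $ka$ to $a$. Thus (C4) also identifies the connecting maps. ∎

### 7.2 Comparison with Floer homology

In this subsection we forget the group action.

**Proposition 4.** *For regular Floer data, the integral homology and cohomology of $CF_\bullet(H,\rho)$ are $HF_*(H)$ and $HF^*(H)$. These identifications are independent of $N$ and of the auxiliary data. For regular continuation data, they identify the map of Proposition 2 with the Floer continuation map, up to an overall sign in each degree.*

*Proof.* We verify the hypotheses of (C5) for cutoffs of large order, and identify its complex with Floer's.

*Step 1: rigid trajectories persist.* Let $u$ be constant or of index one. Since $\mathcal F(u)=0$ and $n=0$, the linearization of (5) at $u$ is
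$$\mathcal L_u=\Xi^{-1}\big[(\nabla_s-B)D_u\oplus(\nabla_s^2+\nabla_t^2-\kappa^2)\big]\Xi.\tag{8}$$
By Lemma 2(b), $\mathcal L_u:L^2_2\to L^2$ is onto on the cylinder, and its kernel is spanned by $\partial_su$. If $u$ is nonconstant, let $\ell$ be integration against a compactly supported smooth function, chosen so that $\ell(\partial_su)\ne0$. If $u$ is constant, omit $\ell$. Then $(\mathcal L_u,\ell)$ is invertible.

It remains invertible on Sobolev spaces with weight $1/\cosh(\beta(s-s_0))$, for small $\beta$ and uniformly in $s_0$. Indeed, conjugating by the weight and rescaling $\ell$ changes the operator by $O(\beta)$.

It follows that $(1-\mathcal G\,df,\ell)$ is invertible on $\mathcal X$. To see this, let $g\in\mathcal X$, and solve $\mathcal L_u\eta=df(g)$ in the weighted spaces with $\ell(\eta)$ prescribed. Then $\eta$ is uniformly locally in $L^2_2$, so $df(\eta)$ is uniformly locally square integrable with values in $L^2_1(S^1)$. By Cauchy–Schwarz, $\eta=\mathcal G\,df(\eta+g)$ lies in $\mathcal X$, and $\eta+g$ is the required preimage of $g$. Injectivity follows from the weighted statement.

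By (7), the maps
$$w\mapsto\big(w-\mathcal GQf(w,\partial_sw),\ \ell(w-u)\big)$$
converge in $C^1$, near $u$ in $\mathcal X$, to the map with $Q=1$. The inverse function theorem gives $\delta>0$ such that, for large order, there is exactly one zero $u_Q$ within $\delta$ of $u$. Moreover $u_Q\to u$. Since $df$ takes values in $L^2_1(S^1)$, the linearization of (6) at $u_Q$ converges to $\mathcal L_u$ in norm as a map $L^2_2\to L^2$.

For an orbit $x$, uniqueness forces $x_Q$ to be independent of $s$. Its linearization is invertible, so it is a hyperbolic rest point. Any solution that eventually stays within $\delta/2$ of $x$ converges to $x_Q$, because its limit set consists of complete solutions near $x$. Thus an index-one trajectory from $x$ to $y$ gives a transverse orbit from $x_Q$ to $y_Q$. Trajectories that are distinct modulo translation give distinct orbits.

*Step 2: there are no other rigid solutions.* Let $z_j=(w_j,\partial_sw_j)$ be as in Lemma 4. We pass to subsequences freely, and regard orbits as points of $\mathcal E$. Suppose $z_j(a_j)\to x$ for an orbit $x$. We claim that one of the following holds.

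- $z_j\to x$ uniformly on $[a_j,\infty)$.
- There are a nonconstant trajectory $z$ from $x$ to an orbit $y$, and times $a_j<s_j<b_j$, such that $z_j-z(\cdot-s_j)\to0$ uniformly on $[a_j,b_j]$ and $z_j(b_j)\to y$.

If the first fails, there is a small closed ball about $x$, containing no other orbit, whose boundary $z_j$ first reaches at a time $s_j>a_j$. The translates $z_j(s_j+\cdot)$ converge to a nonconstant trajectory $z$. Such a trajectory never meets $x$, so $s_j-a_j\to\infty$. Hence $z$ lies in the ball for $s\le0$, and it starts at $x$.

Choose $T_j\to\infty$ so slowly that $T_j<s_j-a_j$ and the convergence is uniform on $[-T_j,T_j]$. Put $b_j=s_j+T_j$. On $[a_j,s_j-T_j]$, the solution stays in the ball and tends to $x$ at both endpoints. A limit of translates centred in this interval therefore either meets $x$ or stays in the ball for all time. In both cases it is constant, by (F2). This proves the claim.

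Times $a_j$ as above exist, because every limiting trajectory converges to orbits. Apply the claim repeatedly, forwards and backwards in time. Each application changes $\mu$ in the same direction, so the process stops. Thus $z_j$ follows a chain of $l\ge0$ nonconstant trajectories, uniformly on all of $\mathbb R$.

By Step 1, for large $j$ the solution $z_j$ converges to rest points at both ends. If $l=0$, it is a rest point. Otherwise it lowers $\mu$ by at least $l$. If it lowers $\mu$ by one, a translate is uniformly close to an index-one trajectory $u$. A further small translation arranges $\ell(w_j-u)=0$, and then $w_j=u_Q$. Since the sequence was arbitrary, these conclusions hold for all cutoffs of large order.

*Step 3: gradings and signs.* By Lemma 3, Floer's complex is defined by $D_u$ with reference $\nabla_s+B$. By the second operation of §5.3, it is also defined by $\mathcal L_u$ with reference
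$$\Xi^{-1}\big[-(\nabla_s+B)^*(\nabla_s+B)\oplus(\nabla_s^2+\nabla_t^2-\kappa^2)\big]\Xi .$$
The operator in brackets is negative definite. Deform $\Xi$ in this reference to its orthogonal part, using polar decomposition. The reference is then negative definite on $\mathbb R^d$-valued functions. So the straight line from it to $\Delta-\kappa^2$ consists of invertible operators, and we may use $\Delta-\kappa^2$ as reference.

Next move $\mathcal L_u$ linearly to the nearby linearization of (6) at $u_Q$. If $Q$ has image in $V_N$, that operator is triangular with respect to $V_N\oplus V_N^\perp$, and its second diagonal block is $\Delta-\kappa^2$. Scale the off-diagonal block to zero and discard $V_N^\perp$.

What remains is the linearized finite-dimensional flow, with a constant reference whose unstable space is $V_N$. If $U_x$ is the unstable space of $x_Q$, we conclude that
$$\mu(x)=\dim U_x-\dim V_N,\qquad o_x\cong\det U_x\otimes(\det V_N)^{-1}.$$
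In finite dimensions the gluing signs (3) are the Morse signs [Sc, Appendix B]. Hence (C5) applies, and its complex is the Floer complex shifted by $\dim V_N$.

*Step 4: naturality and continuation.* Steps 1–3 hold uniformly for compact families of auxiliary data and for all cutoffs of large order. Along the deformations of these choices in Proposition 2, the filtration by $\mu$ persists, and the rest points and identifications of orientation lines vary continuously. The suspensions (C3) add the same space to $U_x$ and to $V_N$. So the canonical equivalences induce the identity on the Floer complex.

For a continuation datum, apply the same steps to the system with $\sigma$. The rest points at $\sigma=-1$ gain the unstable direction $\partial_\sigma$, so their degree is $\mu+1$. For trajectories from $\sigma=-1$ to $\sigma=1$, fix the translation by $\sigma=\tanh(as)$ in place of $\ell$. The operator (8) is then invertible for the rigid ones. By (C5), the connecting map counts these trajectories with their signs, and this count is the continuation map. ∎

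*Proof of Theorems 1 and 2.* Proposition 2 gives the spectrum and its invariance, and Proposition 3 gives Theorem 2. To compute homology, forget the action, deform $J$ to a regular choice using Proposition 2, and apply Proposition 4. ∎

### 7.3 Symplectic cohomology and the cyclotomic structure

Following [NS, §§II.2–II.3], the $\infty$-category of genuine $C_{p^\infty}$-spectra is the limit of the $\infty$-categories of genuine $C_{p^r}$-spectra under restriction. A genuine $p$-cyclotomic spectrum is an object $Y$ of this limit with an equivalence $\Phi Y\simeq Y$, where $\Phi=\Phi^{C_p}$. The functors $\Phi$ and $\operatorname{res}$ commute, preserve colimits, and are symmetric monoidal. In particular they preserve duals of finite spectra.

*Proof of Theorem 3.* Choose one continuation datum from $(H^{\#p},J^{\#p})$ to $(H,J)$. Its $p^k$-th iterate is $C_{p^k}$-invariant, and we equip it with the path $h_k$. Put
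$$X_k=F\big(CF_\bullet(H^{\#p^k},\rho_k),\mathbb S\big).$$
Dualizing Propositions 2 and 3 gives maps and equivalences of $C_{p^k}$-spectra
$$t_k:X_k\to\operatorname{res}X_{k+1},\qquad\phi_k:\Phi X_{k+1}\xrightarrow{\ \simeq\ }X_k.$$
Since $\Phi_ph_{k+1}=h_k$, Proposition 3 also shows that there are homotopies
$$\eta_k:\ t_k\circ\phi_k\simeq\operatorname{res}(\phi_{k+1})\circ\Phi(t_{k+1}).$$
Choose one for each $k$.

No higher coherences are needed. A diagram indexed by the poset $\mathbb N$ is freely specified by its consecutive arrows, and a map of such diagrams by one homotopy for each consecutive square. So for each $r$, the restrictions of $(\phi_k,\eta_k)_{k\ge r}$ form an equivalence of sequences of $C_{p^r}$-spectra
$$(\Phi X_{k+1})_{k\ge r}\simeq(X_k)_{k\ge r}.$$
By construction, the equivalence for $r+1$ restricts to the tail of the equivalence for $r$.

Let $Y_r=\operatorname{hocolim}_{k\ge r}X_k$, formed in $C_{p^r}$-spectra. Taking colimits and using cofinality of tails gives equivalences
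$$\operatorname{res}Y_{r+1}\simeq Y_r,\qquad\Phi Y_{r+1}\simeq Y_r,$$
together with a homotopy for each $r$ making them commute. This is exactly an object $Y$ of the limit of the tower with an equivalence $\Phi Y\simeq Y$. Set $SH^\bullet(M,\mathbb S)=Y$.

To compute its homology, forget the actions. Deform each $J^{\#p^k}$ to a regular choice, and then deform each continuation datum to a regular one with those ends. By Propositions 2 and 4, the direct system $H_*(X_k)$ is isomorphic to the system $HF^{-*}(H^{\#p^k})$ with its continuation maps. Therefore
$$H_*(Y_0;\mathbb Z)\cong\operatorname*{colim}_kHF^{-*}(H^{\#p^k};\mathbb Z)=SH^{-*}(M;\mathbb Z).\qquad∎$$

**Remark 3.** At a finite level no compatibility is needed. A single $C_{p^r}$-trivialization $\rho$, with constant paths, defines a $C_{p^r}$-spectrum $Y_r(\rho)$ with homology $SH^{-*}(M)$. For $r\ge1$, the same proof gives $\operatorname{res}Y_r(\rho)\simeq Y_{r-1}(\rho)$ and $\Phi Y_r(\rho)\simeq Y_{r-1}(\Phi_p\rho)$. The compatible system serves only to identify these two targets at all levels.
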